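\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,textwidth=15.2cm,textheight=25.0cm,centering]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\K}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\pt}{\mathbf 1_{\mathrm{pt}}}
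\newcommand{\ball}{\mathbf 1_{\mathrm{ball}}}
\newcommand{\dd}{\,\mathrm d}

\title{Hadwiger Theorems on Ball-Bodies and Horoconvex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve Hadwiger's classification problem for intersections of congruent
balls in Euclidean, spherical and hyperbolic space, and for compact
horoconvex sets, in every dimension $n\geq2$. On each of these classes, the
continuous motion-invariant valuations are spanned by the constants and the
quermassintegrals. The monotone ones, with no regularity assumed, are the
nonnegative combinations of shifted quermassintegrals, up to a constant and
two possible jumps, one at points and one at the generating balls. These
classes contain no polytopes other than points, so dissection arguments do
not apply. We deduce the classifications from a local form of Hadwiger's
theorem, valid on any invariant $C^2$-open family of domains. Its proof
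averages the valuation over a stationary random perturbation of the
boundary.
\end{abstract}

\maketitle

\section{Introduction}

By Hadwiger's theorem, the intrinsic volumes span the continuous
motion-invariant valuations on Euclidean convex bodies \cite{Hadwiger}.
In this setting monotonicity implies continuity \cite{McMullen}. The
spherical and hyperbolic analogues were long known only in dimension at
most two \cite{Klain,KlainRota}, and have now been proved in all
dimensions. On the sphere, the continuous classification is due to Knoerr
\cite{KnoerrSphere} and to Wang and Wu \cite{WangWu}, and the monotone one
to H.~Fu \cite{Fu} and Lotz \cite{Lotz}. In hyperbolic space, Fu \cite{Fu}
obtained both classifications for the full isometry group, and Knoerr
\cite{KnoerrHyperbolic} obtained the continuous one for its identity
component. All these proofs evaluate the valuation on polytopes and cut
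them by hyperplanes.

We consider the convexities in which halfspaces are replaced by balls of a
fixed radius or by horoballs. Intersections of congruent balls are called
ball-bodies, spindle convex sets or $\lambda$-convex bodies. They arise in
the study of constant width and of the Kneser--Poulsen conjecture; see
\cite{ArtsteinFlorentin,BezdekLangiNaszodi}. Sch\"utt, Werner and Yalikun
\cite{SchuettWernerYalikun} found an upper semicontinuous invariant
valuation specific to this class. Horoconvex sets are a standard setting
for hyperbolic Alexandrov--Fenchel inequalities. Andrews, Chen and Wei
\cite{AndrewsChenWei} introduced modified quermassintegrals of such sets
and proved that they are monotone. As far as we know, neither the
continuous nor the monotone invariant valuations had been classified on
any of these classes. The theorems above do not apply, because a valuation
on such a class is not known in advance to extend to polytopes.

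Throughout, $n\geq2$ and $X$ is one of $\R^n$, $\Sph^n$, $\Hyp^n$, with
sectional curvature $c=0,1,-1$, respectively. Invariance refers to the
group $G$ of orientation-preserving isometries. Let $\sn$ solve
$\sn''=-c\sn$, $\sn0=0$, $\sn'0=1$, and put $\cs=\sn'$. Fix
\[
 R\in(0,\infty)\ \text{ for }\R^n,\qquad
 R\in(0,\pi/2)\ \text{ for }\Sph^n,\qquad
 R\in(0,\infty]\ \text{ for }\Hyp^n.
\]
An \emph{$R$-ball} is a closed ball of radius $R$, or a closed horoball if
$R=\infty$. Its principal curvatures equal $\lambda\coloneqq\cs R/\sn R$,
with $\lambda\coloneqq1$ if $R=\infty$. Let $\K_R$ be the family of
nonempty compact intersections of nonempty families of $R$-balls, with the
Hausdorff metric. Thus $\K_R$ consists of the \emph{ball-bodies} if
$R<\infty$, and of the compact \emph{horoconvex} sets if $R=\infty$.

A real function $\mu$ on a family of sets is a \emph{valuation} if
\[
 \mu(K)+\mu(L)=\mu(K\cup L)+\mu(K\cap L)
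\]
whenever all four sets belong to the family. It is \emph{monotone} if
$K\subseteq L$ implies $\mu(K)\leq\mu(L)$. Let $\sigma_k$ be the $k$th
elementary symmetric polynomial in $n-1$ variables. We normalize the
quermassintegrals $W_0=\vol,W_1,\ldots,W_{n-1}$ so that the first
variation of $W_k$ has density $\sigma_k(\kappa)$, where
$\kappa=(\kappa_1,\ldots,\kappa_{n-1})$ lists the principal curvatures;
see Section~\ref{subsec:domains}. The \emph{shifted quermassintegrals} are
\begin{equation}\label{eq:shifted}
 W_k^\lambda\coloneqq\sum_{j=0}^k\binom{n-1-j}{k-j}(-\lambda)^{k-j}W_j,
 \qquad 0\leq k\leq n-1.
\end{equation}
They span the same space as the $W_k$. Let $\pt$ and $\ball$ be the
indicator functions, on $\K_R$, of the one-point sets and of the
$R$-balls.

\begin{theorem}[Ball-Convex and Horoconvex Hadwiger Theorem]\label{thm:main}
Let $\mu:\K_R\to\R$.
\begin{enumerate}
\item $\mu$ is a continuous invariant valuation if and only if
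\[
 \mu=a+\sum_{k=0}^{n-1}b_kW_k^\lambda,\qquad a,b_0,\ldots,b_{n-1}\in\R.
\]
\item $\mu$ is a monotone invariant valuation if and only if
\[
 \mu=a+\sum_{k=0}^{n-1}b_kW_k^\lambda-a_0\pt+a_1\ball,
 \qquad a\in\R,\quad a_0,a_1,b_0,\ldots,b_{n-1}\geq0.
\]
The last term is omitted if $R=\infty$.
\end{enumerate}
In both cases the coefficients are unique.
\end{theorem}

By (i), each continuous invariant valuation on $\K_R$ does extend to
ordinary convex bodies. Part (ii) differs from the classical results in
two ways. First, monotonicity does not imply continuity, although
continuity can fail only at points and at $R$-balls. Second, the monotone
cone is larger. For example, let $V$, $S$ and $M$ denote volume, surface
area and the integral of mean curvature in $\R^3$. On intersections of
unit balls, the continuous part of the cone is generated, modulo
constants, by
\[
 V,\qquad S-2V,\qquad M-S+V.
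\]
For $R=\infty$, the $W_k^1$ are positive multiples of the modified
quermassintegrals of \cite{AndrewsChenWei}, and (ii) gives an axiomatic
characterization of them.

The representation comes from a more general statement that involves no
convexity. A \emph{domain} is a compact $n$-dimensional submanifold of $X$
with nonempty connected $C^2$ boundary. Open families of domains and their
isotopy classes are defined in Section~\ref{subsec:domains}.

\begin{theorem}[Local Hadwiger Theorem]\label{thm:local}
Let $\cO$ be an invariant $C^2$-open family of domains in $X$, and let
$\mu:\cO\to\R$ be an invariant valuation that is Hausdorff continuous or
monotone. On each isotopy class of smooth members of $\cO$, the valuation
$\mu$ is a linear combination of $1,W_0,\ldots,W_{n-1}$.
\end{theorem}

For instance, $\cO$ may consist of the mean convex domains, of the bodies
with pinched principal curvatures, or of the small $C^2$ perturbations of
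balls of one radius. The smooth convex bodies of positive curvature form
one isotopy class, which is dense among convex bodies (proper ones, on the
sphere). Hence Theorem~\ref{thm:local} also contains the continuous
Hadwiger theorems for convex bodies in all three geometries.

Regularization by averaging is used in \cite{Fu}, over the vertices of a
simplex, and in \cite{KnoerrSphere,KnoerrHyperbolic}, over projective
transformations. We average over an infinite-dimensional space of
perturbations of a defining function, using the differentiability of
product measures \cite{Bogachev}. As explained in \cite{KnoerrHyperbolic},
noncompactness of $G$ obstructs invariant mollification over the
projective group. Our perturbation has a $G$-invariant probability law,
which avoids this obstruction. The passage from additivity to locality has
precedents in \cite{Alesker,BrouderEtAl}. The oscillation test in
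Section~\ref{sec:variation} comes from the theory of null Lagrangians
\cite{BallCurrieOlver}. Reading monotonicity from the first variation
follows Bernig and J.~Fu \cite{BernigFu}.

\section{Preliminaries}\label{sec:prelim}

We write $d$ for the distance in $X$, $g$ for the metric tensor, and
$\|f\|_{C^j}\coloneqq\max_{i\leq j}\sup|\nabla^if|$. The Banach space of
$C^2$ functions on $X$ with finite $C^2$ norm is denoted by $C_b^2$.

\subsection{Domains and quermassintegrals}\label{subsec:domains}

A \emph{defining function} of a domain $K$ is a function $\rho\in C_b^2$
such that $K=\{\rho\leq0\}$, zero is a regular value of $\rho$, and $\rho$
is bounded away from zero outside a compact set. A family $\cO$ of domains
is \emph{$C^2$-open} if the defining functions of its members form an open
subset of $C_b^2$. An \emph{isotopy} in $\cO$ is a path
$(K_s)_{0\leq s\leq1}$ of $C^\infty$ members of $\cO$ whose boundaries
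move piecewise smoothly in $s$. Isotopy classes are the resulting
equivalence classes. For a smooth domain $K$ and small $|t|$, the
\emph{parallel domain} $K^t$ is the set on which the signed distance from
$\partial K$ is at most $t$.

Principal curvatures are taken to be positive on small balls. For a domain
$K$, set $W_0(K)=\vol(K)$, $W_1(K)=\operatorname{area}(\partial K)$, and
\[
 W_{k+1}(K)=\frac1{k+1}\Big(\int_{\partial K}\sigma_k(\kappa)\dd A
 +c(n-k)W_{k-1}(K)\Big),\qquad 1\leq k\leq n-2.
\]
Let $K_s$ be an isotopy with outward normal speed $u$. Reilly's formula
\cite{Reilly} reads
\[
 \frac{\mathrm d}{\mathrm ds}\int_{\partial K_s}\sigma_k\dd A
 =\int_{\partial K_s}\bigl((k+1)\sigma_{k+1}-c(n-k)\sigma_{k-1}\bigr)u\dd A.
\]
Together with \eqref{eq:shifted}, it gives
\begin{equation}\label{eq:variation}
 \frac{\mathrm d}{\mathrm ds}W_k(K_s)=\int_{\partial K_s}\sigma_k(\kappa)u\dd A,
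 \qquad
 \frac{\mathrm d}{\mathrm ds}W_k^\lambda(K_s)
 =\int_{\partial K_s}\sigma_k(\kappa-\lambda)u\dd A,
\end{equation}
where $\kappa-\lambda=(\kappa_1-\lambda,\ldots,\kappa_{n-1}-\lambda)$.

For convex $K$, the number $W_k(K)$ is a fixed positive multiple of the
invariant measure of the totally geodesic $k$-planes that meet $K$
\cite{Solanes}. This Crofton formula extends $W_k$ to a continuous
invariant valuation on nonempty compact convex sets, which on the sphere
are required to lie in an open hemisphere. See
\cite{SchneiderBodies,SchneiderCones} and \cite[Lemma~8.2]{Fu} for the
three geometries. In particular, each element of
\[
 \cV\coloneqq\operatorname{span}\{1,W_0,\ldots,W_{n-1}\}
\]
is a continuous invariant valuation on $\K_R$.

\subsection{Ball-bodies and approximation}

Let $\cO_\lambda$ be the family of convex domains whose principal
curvatures all exceed $\lambda$. It is invariant and $C^2$-open. Its
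$C^\infty$ members will be called \emph{regular}. Let $\cS$ be the isotopy
class in $\cO_\lambda$ that contains the balls of radius less than $R$.

Blaschke's rolling theorem states that a convex domain with all principal
curvatures at least $\cs r/\sn r$ lies in the ball of radius $r$ tangent
to it from the inner side at any given boundary point. For curves, see
\cite{Blaschke,Karcher}. The general case follows by taking
two-dimensional sections through the normal line and applying Meusnier's
theorem. Each member of $\cO_\lambda$ satisfies the hypothesis for some
$r<R$, and a ball of radius $r<R$ is an intersection of $R$-balls. Hence
\begin{equation}\label{eq:rolling}
 \cO_\lambda\subseteq\K_R.
\end{equation}

Put $q(r)=\int_0^r\sn t\dd t$ and $q_x(y)=q(d(x,y))$. The function $q_x$
is smooth on $X$, and
\begin{equation}\label{eq:hessian}
 |\nabla q_x|=\sn d(x,\cdot),\qquad \nabla^2q_x=\cs d(x,\cdot)\,g.
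\end{equation}

\begin{lemma}\label{lem:sums}
Let $x_1,\ldots,x_m\in X$, $0<r<R$, $w_i\geq0$, $T_i>0$, and
\[
 f=\sum_{i=1}^mw_i\exp\bigl(T_i(q_{x_i}-q(r))\bigr).
\]
Suppose that $K=\{f\leq1\}$ is a compact subset of
$\Omega=\{y:d(x_i,y)<R\text{ for all }i\}$, and that $f$ takes a value
less than $1$. Then $K$ is regular.
\end{lemma}

\begin{proof}
The hypotheses force some $w_i$ to be positive. Put $d_i=d(x_i,\cdot)$ and
$v_i=w_iT_i\exp(T_i(q_{x_i}-q(r)))$. On the convex set $\Omega$ we have
$\cs d_i>\lambda\sn d_i$, so \eqref{eq:hessian} gives
\[
 \nabla^2f\geq\Big(\sum_iv_i\cs d_i\Big)g
 >\lambda\Big(\sum_iv_i\sn d_i\Big)g\geq\lambda|\nabla f|\,g.
\]
Thus $f$ is strictly convex on $\Omega$, the set $K$ is convex, and $1$ is
a regular value. The second fundamental form of $\partial K$ is the
restriction of $\nabla^2f/|\nabla f|$, which exceeds $\lambda g$.
\end{proof}

For $r<R$, an \emph{$r$-polyhedron} is a finite intersection
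$P=\bigcap_iB(x_i,r)$ of closed balls of radius $r$ that has nonempty
interior. Define
\begin{equation}\label{eq:soft}
 f_{P,T}\coloneqq\sum_i\exp\bigl(T(q_{x_i}-q(r))\bigr),\qquad
 P_T\coloneqq\{f_{P,T}\leq1\}\subseteq P.
\end{equation}
As $T\to\infty$, the function $f_{P,T}$ tends to zero uniformly on compact
subsets of $\inter P$. So $P_T$ eventually contains each such subset, is
regular by Lemma~\ref{lem:sums}, and converges to $P$.

Moreover, $P_T\in\cS$ for large $T$. To see this, choose $o$ with
$f_{P,T}(o)<1$ and move all the centers to $o$ along geodesic segments.
The value at $o$ does not increase, so the sublevel sets stay regular. The
last one is a ball.

\begin{lemma}\label{lem:approx}
Let $K\in\K_R$.
\begin{enumerate}
\item Suppose that $K$ is not an $R$-ball, and let $\delta>0$. For all
$r<R$ sufficiently close to $R$, some $r$-polyhedron contains $K$ in its
interior and lies in the $\delta$-neighborhood of $K$. In particular, $K$
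is a limit of members of $\cS$ that contain it.
\item If $K$ is not a point, then $K$ is a limit of members of $\cS$
contained in it.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $y\notin K$, and choose an $R$-ball that contains $K$ but not
$y$.

Suppose first that $R<\infty$, and let $x$ be its center. Since $K$ is not
an $R$-ball, $K\subseteq B(x',R)$ for some $x'\neq x$. Let $x''$ be an
interior point of the segment $[x,x']$. For $z\in K$, the strictly convex
ball $B(z,R)$ contains $x$ and $x'$, so $d(x'',z)<R$. Hence
\begin{equation}\label{eq:shift-center}
 K\subseteq\inter B(x'',r)\qquad\text{for all $r<R$ close to $R$}.
\end{equation}
If $x''$ is close to $x$, then also $y\notin B(x'',R)$.

If $R=\infty$, enlarge the horoball slightly, so that it contains $K$ in
its interior and still misses $y$. Its interior is the increasing union of
the open balls tangent to it at a fixed boundary point.

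In both cases $y$ has a neighborhood which, for every $r$ close to $R$, is
missed by a ball of radius $r$ containing $K$ in its interior. Cover the
compact set of points at distance $\delta$ from $K$ by finitely many such
neighborhoods. The intersection $P$ of the corresponding balls is
connected, contains $K$ in its interior, and misses that compact set. So
it lies in the $\delta$-neighborhood of $K$. For large $T$ we have
$K\subseteq P_T\subseteq P$, which proves (i).

For (ii), take two distinct points of $K$. By strict convexity and
compactness, their midpoint lies at a uniformly positive distance from the
boundaries of all $R$-balls containing them. Thus $\inter K\neq\varnothing$.
For small $\delta>0$, the set $L=\{z:B(z,\delta)\subseteq K\}$ is a
nonempty intersection of balls of radius $R-\delta$, or of horoballs. It
belongs to $\K_R$, is not an $R$-ball, lies in $\inter K$, and tends to
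$K$ as $\delta\to0$. Now apply (i) to $L$.
\end{proof}

\section{Averaging over random perturbations}\label{sec:averaging}

In this section we replace the valuation by a smooth invariant functional
of the defining function.

Let $\cO$ and $\mu$ be as in Theorem~\ref{thm:local}, and fix an isotopy
$(K_s)_{0\leq s\leq1}$ in $\cO$. Choose $\delta\in(0,1/2)$ such that, for
every $s$, the signed distance from $\partial K_s$ is smooth on the
$3\delta$-neighborhood of $\partial K_s$. Let $\theta:\R\to\R$ be smooth
and nondecreasing, with $\theta(t)=t$ for $|t|\leq\delta$ and
$\theta(t)=\pm1$ for $\pm t\geq2\delta$. Composing the signed distance
with $\theta$ gives defining functions
\[
 \rho_s\in1+C_c^\infty(X)
\]
of $K_s$, which depend piecewise smoothly on $s$.

The function $\rho\mapsto\mu(\{\rho\leq0\})$ is locally bounded on the set
of defining functions of members of $\cO$. This is clear for continuous
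$\mu$. For monotone $\mu$, compare with $\rho\pm t$ for a small $t>0$.
Hence there are constants $B$ and $D$ such that all $\rho_s$ lie in the
interior $\cA\subseteq C_b^2$ of the set of defining functions of those
$K\in\cO$ with
\[
 |\mu(K)|<B,\qquad\operatorname{diam}K<D.
\]
The set $\cA$ is invariant. Let $\Delta(\rho)$ be the distance from $\rho$
to $C_b^2\setminus\cA$, and fix $\varepsilon>0$ with
\begin{equation}\label{eq:epsilon}
 2\varepsilon<\delta,\qquad 2\varepsilon<\min_s\Delta(\rho_s).
\end{equation}

Fix a smooth probability density $\beta$ with compact support in
$(-1,1)$. We first average over the level. For $\Delta(\rho)>\varepsilon$,
put
\[
 F(\rho)\coloneqq\int_{-1}^1\mu(\{\rho\leq\varepsilon t\})\beta(t)\dd t.
\]
The function $t\mapsto\mu(\{\rho\leq\varepsilon t\})$ is continuous or
monotone, so the integral exists. The functional $F$ is invariant, and
$|F|\leq B$.

\begin{lemma}\label{lem:F}
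The following hold for functions in the domain of $F$.
\begin{enumerate}
\item If $f_i\to\rho$ uniformly on a compact set that contains
$\{\rho\leq\varepsilon\}$ and all $\{f_i\leq\varepsilon\}$, then
$F(f_i)\to F(\rho)$.
\item If $h,k\geq0$ have disjoint supports, then
$F(\rho+h)+F(\rho+k)=F(\rho)+F(\rho+h+k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|t|<\varepsilon$. For small $\tau>0$ and large $i$,
\[
 \{\rho\leq t-\tau\}\subseteq\{f_i\leq t\}\subseteq\{\rho\leq t+\tau\}.
\]
Therefore $\mu(\{f_i\leq t\})\to\mu(\{\rho\leq t\})$ for every $t$ if
$\mu$ is continuous, and for all but countably many $t$ if $\mu$ is
monotone. Dominated convergence gives (i).

For (ii), the sets $\{\rho+h\leq t\}$ and $\{\rho+k\leq t\}$ have union
$\{\rho\leq t\}$ and intersection $\{\rho+h+k\leq t\}$. Integrate the
valuation identity.
\end{proof}

We next construct a random function whose law is invariant. If
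$X=\Sph^n$, let $\Gamma$ be trivial. Otherwise, choose a discrete
torsion-free subgroup $\Gamma\leq G$ such that $\Gamma\backslash X$ is
compact and has injectivity radius greater than $D+1$. In $\R^n$, take a
sparse lattice of translations. In $\Hyp^n$, cocompact lattices exist
\cite{Borel} and are residually finite. A suitable normal subgroup of
finite index then avoids the finitely many nontrivial conjugacy classes
with minimal displacement at most $2D+2$.

Write $Y=\Gamma\backslash X$, with projection $\pi:X\to Y$. The compact
space $\Gamma\backslash G$ has a right $G$-invariant probability measure
$\mathrm d\gamma$. For a function $f$ on $Y$, the function
$f^\gamma\coloneqq f\circ\pi\circ\gamma$ on $X$ depends only on
$\Gamma\gamma$.

Let $(\varphi_k)$ be an orthonormal basis of Laplace eigenfunctions on
$Y$, with eigenvalues $\Lambda_k\geq0$. The Sobolev inequality and Weyl's
law give
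\[
 \|\varphi_k\|_{C^2}\leq C(1+\Lambda_k)^{n+1},\qquad
 \sum_k(1+\Lambda_k)^{-n}<\infty.
\]
Put $\omega_k=\omega(1+\Lambda_k)^{-2n-1}$, with $\omega>0$ so small that
$\sum_k\omega_k\|\varphi_k\|_{C^2}\leq\varepsilon$. For a bounded sequence
$t=(t_k)$, set
\[
 p_t\coloneqq\sum_kt_k\omega_k\varphi_k,\qquad\text{so that}\qquad
 \|p_t\|_{C^2}\leq\varepsilon\|t\|_{\ell^\infty}.
\]
Let $L=6n+2$. A smooth function $f$ on $Y$ satisfies
$|\langle f,\varphi_k\rangle|\leq C(1+\Lambda_k)^{-3n-1}\|f\|_{C^L}$.
Consequently,
\begin{equation}\label{eq:expansion}
 f=p_{t(f)},\qquad\text{where $t(f)$ is linear in $f$ and}\quad
 \|t(f)\|_{\ell^1}\leq C\|f\|_{C^L}.
\end{equation}

Let $\xi=(\xi_k)$ be a sequence of independent random variables with
density $\beta$. Define
\begin{equation}\label{eq:Phi}
 \Phi(\rho)\coloneqq\int_{\Gamma\backslash G}
 \mathbb E\,F(\rho+p_\xi^\gamma)\dd\gamma,
 \qquad
 \rho\in\cU\coloneqq\{\rho\in1+C_c^\infty(X):\Delta(\rho)>2\varepsilon\}.
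\end{equation}
By Lemma~\ref{lem:F}(i), the integrand is continuous in $(\gamma,\xi)$.
A \emph{basic ball} about $\bar\rho\in\cU$ is a set
\[
 \cB=\{\bar\rho+h:h\in C_c^\infty(X),\ \|h\|_{C^2}<\eta\},
 \qquad\text{where }2\varepsilon+3\eta<\Delta(\bar\rho).
\]

\begin{proposition}\label{prop:Phi}
Let $\cB$ be a basic ball.
\begin{enumerate}
\item $\Phi$ is invariant. The number $\Phi(\rho)$ is an average of values
$\mu(K)$ with $K\in\cO$ and
$\{\rho\leq-2\varepsilon\}\subseteq K\subseteq\{\rho\leq2\varepsilon\}$.
\item $\Phi$ is infinitely Fr\'echet differentiable with respect to the
$C^L$ norm. There are constants $C_j$ such that
\[
 |D^j\Phi(\rho)[h_1,\ldots,h_j]|\leq C_j\prod_{i=1}^j\|h_i\|_{C^L}
 \qquad(\rho\in\cB,\ h_i\in C_c^\infty(X)).
\]
\item For $j\geq0$ and fixed $h_1,\ldots,h_j$, the function
$\rho\mapsto D^j\Phi(\rho)[h_1,\ldots,h_j]$ is continuous on $\cB$ with
respect to uniform convergence.
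\item $D^2\Phi(\rho)[h,k]=0$ if $h$ and $k$ have disjoint supports. Also,
$D^j\Phi(\rho)[h_1,\ldots,h_j]=0$ if some $h_i$ is supported in
$\{|\rho|>2\varepsilon\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from the invariance of $F$ and $\mathrm d\gamma$ and from
the bound $|p_\xi|\leq\varepsilon$.

For (ii), fix $\rho\in\cB$ and $\gamma$, and put
\[
 H_\gamma(t)\coloneqq\mathbb E\,F(\rho+p_{\xi+t}^\gamma)
 \qquad(\|t\|_{\ell^1}<\eta/\varepsilon).
\]
This function is continuous by Lemma~\ref{lem:F}(i). In any finite set of
coordinates of $t$, it is the convolution of a function bounded by $B$
with a product of reflected copies of $\beta$. So each partial derivative
of order $j$ exists and is bounded by
\[
 B_j\coloneqq B\max\{1,\|\beta'\|_{L^1},\ldots,\|\beta^{(j)}\|_{L^1}\}^j.
\]
On finitely supported sequences, $D^jH_\gamma$ therefore has norm at most
$B_j$ with respect to the $\ell^1$ norm, and it is $B_{j+1}$-Lipschitz.
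These sequences are dense in $\ell^1$. Hence $H_\gamma$ is smooth on the
whole $\ell^1$ ball, with the same bounds.

We now absorb a perturbation $h$ into a shift of $\xi$. The set
$Q=\{\bar\rho\leq2\varepsilon+2\eta\}$ has diameter less than $D$. Choose
a smooth cutoff $\chi$ that equals $1$ on $Q$ and is supported in an open
ball of radius $D+1$; on the sphere take $\chi=1$. The map
$\pi\circ\gamma$ is injective on this ball. So it carries $\chi h$ to a
smooth function $h_\gamma$ on $Y$, and $(h_\gamma)^\gamma=h$ on $Q$. By
\eqref{eq:expansion}, the linear maps
$h\mapsto t_\gamma(h)\coloneqq t(h_\gamma)$ satisfy
$\|t_\gamma(h)\|_{\ell^1}\leq C\|h\|_{C^L}$, uniformly in $\gamma$.

If $\|h\|_{C^L}$ is small, then the functions $\rho+h+p_\xi^\gamma$ and
$\rho+p_{\xi+t_\gamma(h)}^\gamma$ agree on $Q$, and both exceed
$\varepsilon$ outside $Q$. They have the same sublevel sets at all levels
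up to $\varepsilon$, so
\[
 \Phi(\rho+h)=\int_{\Gamma\backslash G}H_\gamma(t_\gamma(h))\dd\gamma.
\]
This proves (ii). It also shows that the bounds persist at $\rho+h$ for
$\|h\|_{C^L}$ below a threshold independent of $\rho\in\cB$.

For (iii), let $f_i\to\rho$ uniformly in $\cB$. By Lemma~\ref{lem:F}(i)
and dominated convergence, the functions
$z\mapsto\Phi(f_i+\sum_lz_lh_l)$ converge pointwise near $0\in\R^j$ to
$z\mapsto\Phi(\rho+\sum_lz_lh_l)$. Their derivatives of each order are
uniformly bounded. By the Arzel\`a--Ascoli theorem, the derivatives
converge too.

For (iv), Lemma~\ref{lem:F}(ii) gives $D^2\Phi(\rho)[h,k]=0$ when
$h,k\geq0$ have disjoint supports. Any $h\in C_c^\infty(X)$ is a
difference of nonnegative smooth functions supported in a prescribed
neighborhood of its support. So the first assertion follows by
bilinearity. If $h$ is supported in $\{|\rho|>2\varepsilon\}$, then small
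multiples of $h$ change none of the sublevel sets in \eqref{eq:Phi}. Thus
$D\Phi(\cdot)[h]$ vanishes near $\rho$, which gives the second assertion.
\end{proof}

\section{The first variation of the averaged functional}\label{sec:variation}

We show that $D\Phi$ is given by a differential operator of second order
that is affine along rank-one changes of the Hessian. Invariance provides
an operator of some finite order, and oscillating perturbations then lower
the order.

Put $N=2L+n+1$. Fix a basic ball $\cB$ of radius $\eta$ about $\bar\rho$,
and an open set $U$ that is relatively compact in a coordinate chart.
Write $j_xh=(\partial^\alpha h(x))_{|\alpha|\leq N}$, and let
\[
 \cZ\coloneqq\{(x,j_xh):x\in U,\ \bar\rho+h\in\cB\},
\]
with coordinates $(x,z)$, $z=(z_\alpha)$. This set is open and has convex
fibers over $U$. Call a smooth function $f$ on $\cZ$ \emph{weakly
continuous} if
\[
 f(x,j_xh_i)\longrightarrow f(x,j_xh)\quad\text{as distributions on }U
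\]
whenever $h_i\to h$ uniformly and $\bar\rho+h_i,\bar\rho+h\in\cB$. Call
$f$ \emph{stable} if $f$ and all its partial derivatives with respect to
$z$, of every order, are weakly continuous.

\begin{lemma}\label{lem:jets}
For each $\rho\in\cU$ there is $E(\rho)\in C^\infty(X)$, supported in
$\{|\rho|\leq2\varepsilon\}$, such that
\[
 D\Phi(\rho)[h]=\int_XE(\rho)h\dd\vol,\qquad
 E(\rho\circ\gamma)=E(\rho)\circ\gamma\quad(\gamma\in G).
\]
There is a stable function $e$ on $\cZ$ with
$E(\bar\rho+h)(x)=e(x,j_xh)$ for all $x\in U$ and $\bar\rho+h\in\cB$.
\end{lemma}

\begin{proof}
We first prove that the distributions
\[
 T=D^{j+1}\Phi(\rho)[h_1,\ldots,h_j,\,\cdot\,],\qquad j\geq0,
\]
are smooth functions. By Proposition~\ref{prop:Phi}(iv), they are
supported in $\{|\rho|\leq2\varepsilon\}$. Let $V$ be a Killing field.
Differentiating the invariance of $D^{j+1}\Phi$ along the flow of $V$
gives
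\[
 T(Vh)=-D^{j+2}\Phi(\rho)[V\rho,h_1,\ldots,h_j,h]
 -\sum_{i=1}^jD^{j+1}\Phi(\rho)[h_1,\ldots,Vh_i,\ldots,h_j,h].
\]
No derivative falls on $h$ on the right. Iterating, and using
Proposition~\ref{prop:Phi}(ii), we obtain
\[
 |T(V_1\cdots V_lh)|\leq C\|h\|_{C^L}\prod_i\|h_i\|_{C^{L+l}}
\]
for Killing fields $V_1,\ldots,V_l$. The constant is uniform while
$\rho\in\cB$ stays bounded in $C^{L+l}$ and the supports of $\rho-1$ and
the $h_i$ stay in a compact set.

Killing fields span every tangent space. Hence, after localization in a
chart, the Fourier transform of $T$ is $O(|\zeta|^{L-l})$ for every $l$.
Thus $T$ is smooth. Taking $l=L+n+1+m$ gives
\begin{equation}\label{eq:Tbound}
 \|T\|_{C^m}\leq C\prod_i\|h_i\|_{C^{N+m}}\qquad(m\geq0),
\end{equation}
with the same uniformity. The case $j=0$ defines $E(\rho)$, which is
equivariant because $\Phi$ is invariant. By \eqref{eq:Tbound} and Taylor's
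formula, $E(\rho+\sum_iw_ih_i)(x)$ is jointly smooth in $(x,w)$, and
$D^jE(\rho)[h_1,\ldots,h_j]=T$.

Next fix $x$ and $\rho$. The functional $h\mapsto(DE(\rho)[h])(x)$ is a
distribution of order at most $N$ by \eqref{eq:Tbound}. It is supported at
$x$ by Proposition~\ref{prop:Phi}(iv). So it depends only on $j_xh$. If
$\bar\rho+h$ and $\bar\rho+h'$ lie in $\cB$ and $j_xh=j_xh'$, then
integration along the segment between them gives
$E(\bar\rho+h)(x)=E(\bar\rho+h')(x)$. This defines $e$.

Let $m_\alpha\in C_c^\infty(X)$ equal the coordinate monomial $x^\alpha$
on $U$. The matrix $(\partial^{\alpha'}m_\alpha(x))$, for
$|\alpha|,|\alpha'|\leq N$, is triangular with constant nonzero diagonal.
Thus $(x,w)\mapsto(x,j_x(h+\sum_\alpha w_\alpha m_\alpha))$ is a local
diffeomorphism, and $e$ is smooth. Inverting the same matrix in the chain
rule expresses each $z$-derivative of $e$ of order $j$, evaluated at
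$(x,j_xh)$, as a linear combination of the functions
\[
 D^jE(\bar\rho+h)[m_{\alpha_1},\ldots,m_{\alpha_j}].
\]
The coefficients are smooth in $x$ and independent of $h$.
Proposition~\ref{prop:Phi}(iii) now shows that $e$ is stable.
\end{proof}

A function on $\cZ$ has \emph{order at most $l$} if it does not depend on
the $z_\alpha$ with $|\alpha|>l$. For $\zeta\in\R^n$, let $\zeta^{(l)}$ be
the jet whose components are $\zeta^\alpha$ for $|\alpha|=l$ and zero
otherwise.

\begin{lemma}\label{lem:polynomial}
Let $f$ be stable and of order at most $l$, where $2\leq l\leq N$. Then
$f$ is affine along each direction $\zeta^{(l)}$. Moreover, $f$ is a
polynomial in the variables $z_\alpha$ with $|\alpha|\geq2$, whose
coefficients are smooth functions of $x$ and of the $z_\alpha$ with
$|\alpha|\leq1$.
\end{lemma}

\begin{proof}
Let $(x_0,z)=(x_0,j_{x_0}h)\in\cZ$ and $\zeta\neq0$. Choose
$\chi\in C_c^\infty(U)$ equal to $1$ near $x_0$, and set
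\[
 h_\tau=h+s\tau^{-l}\chi\cos(\tau\zeta\cdot x).
\]
Since $l\geq2$, we have $\bar\rho+h_\tau\in\cB$ for small $|s|$ and all
$\tau\geq1$. As $\tau\to\infty$, the derivatives of $h_\tau$ of order less
than $l$ converge uniformly to those of $h$. Near $x_0$, the derivatives
of order $l$ differ from those of $h$ by
$s\zeta^\alpha\cos(\tau\zeta\cdot x+l\pi/2)$. The weak limit of
$f(x,j_xh_\tau)$ is the average over the phase. Weak continuity therefore
gives
\[
 f(x_0,z)=\frac1{2\pi}\int_0^{2\pi}
 f\bigl(x_0,z+s\cos\phi\;\zeta^{(l)}\bigr)\dd\phi.
\]
Differentiating twice at $s=0$ shows that the second derivative of $f$
along $\zeta^{(l)}$ vanishes. This is the first assertion.

The vectors $\zeta^{(l)}$ contain a basis of the space of variables of
order $l$, and $f$ is affine in each coordinate of that basis. So $f$ is a
polynomial in the variables of order $l$, of some degree $k$. This settles
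the case $l=2$.

For $l>2$, we use induction on $l$, and for fixed $l$ induction on $k$.
The coefficients of degree $k$ are constant multiples of $z$-derivatives
of $f$. They are therefore stable and of order at most $l-1$, and so they
are polynomials in the variables of orders $2,\ldots,l-1$. Let $m$ exceed
their degrees. Every $m$-fold derivative of $f$ in these variables is
stable, and it is zero or has degree less than $k$ in the variables of
order $l$. By induction it is a polynomial in the $z_\alpha$ with
$|\alpha|\geq2$. It follows that all derivatives of $f$ of sufficiently
high order in these $z_\alpha$ vanish. Since the fibers of $\cZ$ are
convex, $f$ is a polynomial as claimed.
\end{proof}

So far we have used only the continuity of the derivatives of $\Phi$ in
fixed directions. The continuity of $\Phi$ itself rules out orders above
two.

\begin{proposition}\label{prop:second-order}
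For $\rho\in\cB$, the value $E(\rho)(x)$ is a smooth function of $x$,
$\rho(x)$, $\nabla\rho(x)$ and $\nabla^2\rho(x)$. It is a polynomial in
$\nabla^2\rho(x)$, and it is affine along every direction
$\zeta\otimes\zeta$ in this variable.
\end{proposition}

\begin{proof}
Let $P=DE(\bar\rho)$, which is a linear differential operator on $U$.
Suppose that its order $m$ is at least $3$, and let $P_m(x,\zeta)$ be its
principal symbol. Since $D^2\Phi(\bar\rho)$ is symmetric, $P$ is formally
self-adjoint. Hence $P_m(x,-\zeta)=P_m(x,\zeta)$, so $m$ is even and
$m\geq4$. Choose $\zeta$ and $\chi\in C_c^\infty(U)$ with
$I\coloneqq\int\chi^2P_m(x,\zeta)\dd\vol\neq0$, and put
$h_\tau=\tau^{-2}\chi\cos(\tau\zeta\cdot x)$. Then
\begin{equation}\label{eq:quadratic}
 \int h_\tau Ph_\tau\dd\vol
 =\tau^{m-4}\Big(\frac{(-1)^{m/2}}2I+o(1)\Big)\qquad(\tau\to\infty).
\end{equation}

For small $|s|$ and all $\tau\geq1$, we have $\bar\rho+sh_\tau\in\cB$ and
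\begin{equation}\label{eq:increment}
 \Phi(\bar\rho+sh_\tau)-\Phi(\bar\rho)
 =\int_0^s\!\!\int e(x,v\,j_xh_\tau)\,h_\tau\dd\vol\dd v.
\end{equation}
The components of $j_xh_\tau$ of order at most one are $O(\tau^{-1})$, and
the others are $O(\tau^{N-2})$. Write $e$ as a polynomial by
Lemma~\ref{lem:polynomial}. Replace each coefficient by its Taylor
polynomial at zero, of a sufficiently high fixed degree, in the variables
of order at most one. This changes the right side of \eqref{eq:increment}
by $o(1)$. It turns that side into a polynomial $Q_\tau(s)$ whose degree
is bounded independently of $\tau$. The coefficient of $s^2$ in $Q_\tau$
is $\frac12\int h_\tau Ph_\tau\dd\vol$.

By Proposition~\ref{prop:Phi}(iii), the left side of \eqref{eq:increment}
tends to zero for each small $s$. So all coefficients of $Q_\tau$ tend to
zero, which contradicts \eqref{eq:quadratic}.

The center $\bar\rho\in\cU$ was arbitrary. Thus $DE(\rho)$ has order at
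most two for every $\rho\in\cU$, and $\partial e/\partial z_\alpha=0$ on
$\cZ$ for $|\alpha|\geq3$. Apply Lemma~\ref{lem:polynomial} with $l=2$.
The conclusion passes from coordinate derivatives to $\nabla^2\rho$,
because the two differ by terms of first order.
\end{proof}

\section{Classification on open families of domains}\label{sec:local}

We now evaluate the first variation on the functions $\rho_s$, and then
let $\varepsilon$ tend to zero.

\begin{proposition}\label{prop:averaged}
There is $\nu_\varepsilon\in\cV$ such that
$\Phi(\rho_s)=\nu_\varepsilon(K_s)$ for all $s\in[0,1]$.
\end{proposition}

\begin{proof}
Fix $o\in X$ and an oriented orthonormal basis $v_1,\ldots,v_n$ of $T_oX$.
For $|t|\leq2\varepsilon$, let
\[
 \cU_t\coloneqq\{\rho\in\cU:\rho(o)=t,\ \nabla\rho(o)=v_n\}.
\]
By Proposition~\ref{prop:second-order}, each $\bar\rho\in\cU_t$ determines
a polynomial $\Pi_{\bar\rho}$ on symmetric $n\times n$ matrices such that
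$E(\rho)(o)=\Pi_{\bar\rho}(\nabla^2\rho(o))$ for all $\rho\in\cU_t$ that
are $C^2$-close to $\bar\rho$. These Hessians fill an open set. So the
polynomial is unique, and it is locally constant as a function of
$\bar\rho\in\cU_t$.

Consider the pairs $(s,\gamma)\in[0,1]\times G$ with
$\rho_s\circ\gamma\in\cU_t$. The group $G$ acts simply transitively on
oriented orthonormal frames. Hence these pairs form a bundle with fiber
$\SO(n-1)$ over $\{(s,x):\rho_s(x)=t\}$. The base is homeomorphic to
$[0,1]\times\partial K_0$, so the bundle is connected. Therefore all these
functions $\rho_s\circ\gamma$ determine the same polynomial $\Pi_t$.

By the equivariance of $E$, the polynomial $\Pi_t$ is invariant under
conjugation by $\SO(n-1)$. It is also affine along rank-one directions.
Thus $\Pi_t(\operatorname{diag}(y_1,\ldots,y_{n-1},0))$ is symmetric in
the $y_i$ and affine in each of them, which means that
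\[
 \Pi_t(\operatorname{diag}(y,0))=\sum_{k=0}^{n-1}\psi_k(t)\sigma_k(y).
\]
The $\psi_k$ are continuous in $t$. This follows from the smoothness in
Proposition~\ref{prop:second-order} by moving $\gamma$ along a normal
geodesic.

Let $x\in\partial K_s$ have principal curvatures $\kappa_i$, and let $x_t$
be the point at signed distance $t$ on its normal geodesic. Put
$J_i=\cs t+\kappa_i\sn t$, with $J_i'$ its derivative in $t$. Since
$2\varepsilon<\delta$, the function $\rho_s$ is the signed distance near
the support of $E(\rho_s)$. There, in a principal frame,
\[
 \nabla^2\rho_s(x_t)=\operatorname{diag}
 \Big(\frac{J_1'}{J_1},\ldots,\frac{J_{n-1}'}{J_{n-1}},0\Big),\qquad
 \mathrm d\vol=\prod_iJ_i\dd t\dd A,\qquad
 \partial_s\rho_s(x_t)=-u(x),
\]
where $u$ is the outward normal speed. Consequently,
\[
 \frac{\mathrm d}{\mathrm ds}\Phi(\rho_s)
 =-\int_{\partial K_s}u\int_{-2\varepsilon}^{2\varepsilon}
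 \sum_{k=0}^{n-1}\psi_k(t)\sum_{|I|=k}\,\prod_{i\in I}J_i'
 \prod_{i\notin I}J_i\dd t\dd A,
\]
where $I$ runs over subsets of $\{1,\ldots,n-1\}$. The inner integral is a
symmetric polynomial in $\kappa$ that is affine in each $\kappa_i$, and
its coefficients do not depend on $s$ or $x$. It is therefore a fixed
linear combination of the $\sigma_k(\kappa)$. Compare with
\eqref{eq:variation} and integrate in $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix an isotopy class. Call a member $K$ of it \emph{steady} if
\[
 \sup\{|\mu(K')-\mu(K)|:K'\in\cO,\ K^{-t}\subseteq K'\subseteq K^t\}
 \longrightarrow0\qquad(t\to0^+).
\]
If $\mu$ is continuous, every member is steady. If $\mu$ is monotone and
$K$ is any member, then $K^t$ is steady for all but countably many small
$t$, namely at the continuity points of $t\mapsto\mu(K^t)$.

Take finitely many steady members $A_1,\ldots,A_m$, and an isotopy passing
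through all of them. Proposition~\ref{prop:averaged} applies for every
$\varepsilon$ satisfying \eqref{eq:epsilon}. By
Proposition~\ref{prop:Phi}(i) and steadiness,
\[
 \nu_\varepsilon(A_i)\longrightarrow\mu(A_i)\qquad(\varepsilon\to0^+,\
 1\leq i\leq m).
\]
The vectors $(\nu(A_i))_i$ with $\nu\in\cV$ form a linear subspace of
$\R^m$, which is closed. So the elements of $\cV$ that agree with $\mu$ on
$A_1,\ldots,A_m$ form a nonempty affine subspace. Choose the finite family
so that this subspace has the least possible dimension. Any $\nu$ in it
then agrees with $\mu$ on every steady member.

This finishes the proof for continuous $\mu$. If $\mu$ is monotone, choose
$t\to0^+$ so that $K^{-t}$ and $K^t$ are steady. Then
$\nu(K^{-t})\leq\mu(K)\leq\nu(K^t)$, and both bounds tend to $\nu(K)$.
\end{proof}

\section{Ball-convex and horoconvex classifications}\label{sec:main}

We apply Theorem~\ref{thm:local} to $\cO_\lambda$ and extend the result to
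$\K_R$. It then remains to decide which combinations are monotone.

\subsection{Representation and the two jumps}

The first lemma shows that the jumps in Theorem~\ref{thm:main} can occur.

\begin{lemma}\label{lem:jumps}
The functions $-\pt$ and $\ball$ are monotone invariant valuations on
$\K_R$.
\end{lemma}

\begin{proof}
Points are minimal members of $\K_R$, and for $R<\infty$ the $R$-balls are
maximal members. This gives monotonicity, and invariance is clear.

Let $K,K',K\cup K'\in\K_R$. The valuation identity is trivial if $K$ and
$K'$ are nested, so assume that they are not. We claim that none of the
four sets in the identity is a point or an $R$-ball.

The convex set $K\cup K'$ is not a point, so it has interior points. Since
$n\geq2$, it stays connected when one point is removed. Removing
$K\cap K'$ splits it into the nonempty relatively open sets $K\setminus K'$
and $K'\setminus K$. Thus $K\cap K'$ has more than one point.

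If one of the four sets is an $R$-ball, then so is $K\cup K'$. Its
boundary sphere is connected and is covered by the closed sets $K$ and
$K'$. So either one of them contains the whole sphere, or they share a
point of it. In both cases one of them, say $K$, contains two antipodal
points of the sphere. Only one $R$-ball contains two given points at
distance $2R$. Hence $K=K\cup K'$, contrary to the assumption.
\end{proof}

The next proof extends a representation by two-sided approximation, as in
\cite[Lemma~6.3]{Fu} and \cite{Lotz}. Here one of the two approximations
is unavailable at points and at $R$-balls.

\begin{proposition}\label{prop:representation}
Let $\mu$ be an invariant valuation on $\K_R$. If $\mu$ is continuous,
then $\mu\in\cV$. If $\mu$ is monotone, then $\mu=\nu-a_0\pt+a_1\ball$
with $\nu\in\cV$ and $a_0,a_1\geq0$.
\end{proposition}

\begin{proof}
By \eqref{eq:rolling} and Theorem~\ref{thm:local}, there is $\nu\in\cV$
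with $\mu=\nu$ on $\cS$. By Lemma~\ref{lem:approx}, $\cS$ is dense in
$\K_R$. This proves the continuous case.

Let $\mu$ be monotone. If $K$ is not an $R$-ball, then approximation from
outside gives $\mu(K)\leq\nu(K)$. If $K$ is not a point, then
approximation from inside gives $\mu(K)\geq\nu(K)$. Finally, $\mu-\nu$ is
constant on points and on $R$-balls, because $G$ acts transitively on each
of these families.
\end{proof}

\subsection{Monotonicity and coefficient signs}

For $R=\infty$, the following lemma is the monotonicity proved in
\cite{AndrewsChenWei}. We give an argument that covers all cases.

\begin{lemma}\label{lem:monotone}
Each $W_k^\lambda$ is monotone on $\K_R$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:one-ball}
 W_k^\lambda(P\cap B(x,r))\leq W_k^\lambda(P)
\end{equation}
whenever $P$ and $P\cap B(x,r)$ are $r$-polyhedra. Let $x_1$ be one of the
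centers defining $P$. Every ball of radius $r$ centered on the segment
$[x_1,x]$ contains $B(x_1,r)\cap B(x,r)$. Intersecting successively with
finitely many of these balls does not change the final set. So we may
assume that $d(x,x_1)<R-r$, and then $d(x,\cdot)<R$ on $P$.

With the notation \eqref{eq:soft}, consider the sets
\[
 \bigl\{f_{P,T}+s\exp\bigl(T(q_x-q(r))\bigr)\leq1\bigr\},\qquad 0\leq s\leq1.
\]
For large $T$, they form a decreasing isotopy of regular bodies by
Lemma~\ref{lem:sums}. On a regular body $\sigma_k(\kappa-\lambda)>0$, so
$W_k^\lambda$ does not increase along this isotopy, by
\eqref{eq:variation}. Letting $T\to\infty$ proves \eqref{eq:one-ball}.

Now let $K\subsetneq K'$ in $\K_R$. Then $K$ is not an $R$-ball. For $r$
close to $R$, choose $r$-polyhedra $P$ and $P'$ that contain $K$ in their
interiors and are close to $K$ and $K'$, respectively. They exist by
Lemma~\ref{lem:approx}(i), or by \eqref{eq:shift-center} if $K'$ is an
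$R$-ball. Repeated use of \eqref{eq:one-ball} gives
$W_k^\lambda(P\cap P')\leq W_k^\lambda(P')$. Since
$K\subseteq P\cap P'\subseteq P$, continuity yields
$W_k^\lambda(K)\leq W_k^\lambda(K')$.
\end{proof}

To isolate the coefficients, we need regular bodies with prescribed
curvatures at one point.

\begin{lemma}\label{lem:curvatures}
Every $\kappa\in(\lambda,\infty)^{n-1}$ is the list of principal
curvatures of some regular body at some boundary point.
\end{lemma}

\begin{proof}
Fix $o\in X$ and an orthonormal basis $v_1,\ldots,v_n$ of $T_oX$. Choose
$r<R$ with $\cs r/\sn r<\min_i\kappa_i$. For a small angle $\phi>0$ and
$1\leq i\leq n-1$, put
\[
 x_i^\pm=\exp_o\bigl(-r(\cos\phi\;v_n\pm\sin\phi\;v_i)\bigr).
\]
Take $\phi$ so small that these points are at mutual distances less than
$R-r$, and that $\cs r/(\sn r\cos\phi)<\min_i\kappa_i$. Given
$T_1,\ldots,T_{n-1}>0$, let
\[
 f=w\sum_{i,\pm}T_i^{-1}\exp\bigl(T_i(q_{x_i^\pm}-q(r))\bigr),
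\]
where $w>0$ is chosen so that $f(o)=1$.

If $f(y)\leq1$, then $y$ is within distance $r$ of some center, and so at
distance less than $R$ from all of them. Also,
$\nabla f(o)=2(n-1)w\sn r\cos\phi\;v_n\neq0$. Hence $\{f\leq1\}$ is
regular by Lemma~\ref{lem:sums}. By \eqref{eq:hessian}, its principal
curvatures at $o$ are
\[
 \frac{\cs r}{\sn r\cos\phi}+T_i\,\frac{\sn r\sin^2\phi}{(n-1)\cos\phi},
 \qquad 1\leq i\leq n-1.
\]
Suitable $T_i>0$ make these equal to the $\kappa_i$.
\end{proof}

\begin{proposition}\label{prop:signs}
If $\nu=a+\sum_kb_kW_k^\lambda$ is monotone on regular bodies, then
$b_0,\ldots,b_{n-1}\geq0$.
\end{proposition}

\begin{proof}
Deform a regular body outward with a smooth normal speed $u\geq0$. It
remains regular for a short time, so \eqref{eq:variation} gives
$\int\sum_kb_k\sigma_k(\kappa-\lambda)u\dd A\geq0$. Since $u$ is
arbitrary, Lemma~\ref{lem:curvatures} and continuity imply
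\[
 \sum_{j=0}^{n-1}b_j\sigma_j(y)\geq0\qquad\text{for all }y\in[0,\infty)^{n-1}.
\]
Take $y$ with $k$ entries equal to $t$ and the others zero. The left side
becomes $\sum_{j\leq k}\binom kjb_jt^j$. Dividing by $t^k$ and letting
$t\to\infty$ gives $b_k\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Proposition~\ref{prop:representation}, since every
element of $\cV$ is a continuous invariant valuation.

For (ii), let $\mu$ be a monotone invariant valuation, and write
$\mu=\nu-a_0\pt+a_1\ball$ as in Proposition~\ref{prop:representation}. A
regular body is neither a point nor an $R$-ball, so $\nu$ is monotone on
regular bodies. Proposition~\ref{prop:signs} gives $b_k\geq0$ for all $k$.
The converse follows from Lemmas~\ref{lem:jumps} and~\ref{lem:monotone}.

For uniqueness, suppose that $a+\sum_kb_kW_k^\lambda-a_0\pt+a_1\ball=0$
with real coefficients. Applying Proposition~\ref{prop:signs} to
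$\pm(a+\sum_kb_kW_k^\lambda)$ shows that every $b_k$ is zero. Evaluation
at a regular body, at a point and, if $R<\infty$, at an $R$-ball then
gives $a=0$, $a_0=0$ and $a_1=0$.
\end{proof}

\end{document}
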